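\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\lat}{\mathfrak{I}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\alg}{\mathrm{alg}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Triangular frames and extended solutions]{Triangular frames and the normalization of extended solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Correia and Pacheco which classifies, by canonical elements, the harmonic maps of finite uniton number into $\SU(n)$ or any other compact semisimple Lie group. The extended solution is put in triangular form, and one conjugation then removes the pole of its Maurer--Cartan form. The argument also covers inner symmetric spaces.
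\end{abstract}

\maketitle

\section{Introduction}

Uhlenbeck \cite{U} encoded a harmonic map from a simply connected Riemann surface into a compact Lie group $\G$ by a map $\Phi$ into the based loop group of $\G$, called an \emph{extended solution}. On any Riemann surface $M$, the harmonic maps of \emph{finite uniton number} are those which come from extended solutions with values in the group $\Omega_\alg\G$ of algebraic loops. They include all harmonic two-spheres. Multiplying $\Phi$ on the left by a constant loop changes the harmonic map only by a translation.

The Bruhat decomposition divides $\Omega_\alg\G$ into infinitely many pieces $U_\xi(\G)$. For $\G$ with trivial center, Burstall and Guest \cite{BG} showed that a constant loop moves any extended solution, off a discrete set, into one of finitely many of them. In order to treat $\SU(n)$, Correia and Pacheco \cite{CP} defined \emph{$I$-canonical elements} for every compact semisimple group. Their classification theorem \cite[Theorem 4.9]{CP} says that, for each extended solution $\Phi:M\to\Omega_\alg\G$, some translate $\gamma\Phi$ lies in the piece of an $I$-canonical element, off a discrete set.

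The proof in \cite{CP}, which also appears in \cite{CP2}, follows the method of \cite{BG} as developed in \cite{CPG}. One locates $\Phi$ in a piece $U_\xi(\G)$ and expresses the extended solution equation in the holomorphic tangent bundle of that piece. One then compares isotropy groups to construct bundle morphisms between pieces, and checks that these preserve extended solutions. Finally, one shows that a suitable image of $\Phi$ is both holomorphic and antiholomorphic. For $\mathrm{U}(n)$ there is also a normalization argument in the Grassmannian model \cite{S}, \cite[Chapter 20]{Gbook}.

Here we prove the classification theorem without first locating $\Phi$ in any piece. Since the flag manifold is projective, there is locally a map $b$, holomorphic at $\lambda=0$, such that $F=\Phi b$ is upper triangular (Lemma \ref{tri}). The form $F^{-1}dF$ has at most a simple pole at $\lambda=0$, and only above the diagonal. If $\xi$ is in the open Weyl chamber, conjugation by the homomorphism $\gamma_\xi$ multiplies that part by positive powers of $\lambda$, so the pole disappears. Integrating, we find that a translate of $\Phi$ lies in $U_\xi(\G)$ (Theorem \ref{main}). The Bruhat decomposition theorem, the tangent bundles and the morphisms are not used. From the theory of loop groups we quote only the Iwasawa factorization.

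The same frame $F$ handles inner symmetric spaces (Theorem \ref{sym}). If a piece containing $\Phi$ is given, a short supplement, in which the Bruhat decomposition is used once, controls the subset $I$ and the discrete set (Theorem \ref{given}). This recovers Theorems 4.6, 4.7 and 4.10 of \cite{CP}, and shows that an explicit list of at most $2^{n-1}$ canonical elements suffices for $\SU(n)$. We do not discuss the Frenet frame constructions of \cite{CP}, which are independent of the classification theorem.

Several ingredients have earlier sources. Lemma \ref{tri} is the usual proof of the Iwasawa decomposition over a local field (for which see \cite{IM}), carried out with a parameter. The freedom to replace $\Phi$ by $\Phi b$ is exploited in \cite{DPW,BG}. Lemma \ref{cont} is an argument of \cite{BG}, based on Segal's observation \cite{S} that extended solutions are holomorphic curves in a Grassmannian. The closest antecedents of our method are the unipotent frames and nilpotent potentials of \cite{BG,Gup,DW}, and conjugation of such frames by $\gamma_\xi$ occurs in \cite[\S2]{Gup}. In those papers the triangular form is derived from the structure of the Bruhat pieces. Our point is that it can be obtained first, and that the classification follows from it.

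\section{Algebraic loops and the Bruhat pieces}

We begin with notation, which follows \cite{CP}. Let $\G\subseteq\SU(n)$ be a compact connected semisimple group, with complexification $\G^\C\subseteq\mathrm{SL}(n,\C)$. Choose a maximal torus $\T$ with Lie algebra $\mathfrak t$, and simple roots $\alpha_1,\ldots,\alpha_k$. Define $H_j\in\mathfrak t$ by $\alpha_i(H_j)=\sqrt{-1}\,\delta_{ij}$. Let $\n$ be the sum of the positive root spaces, $\B$ the Borel subgroup with Lie algebra $\bo=\mathfrak t^\C\oplus\n$, and $\mathrm N^-$ the opposite unipotent subgroup. We use a basis of $\C^n$ in which $\mathfrak t$ is diagonal and $\n$ is strictly upper triangular.

The lattice $\lat(\G)=\{\xi\in\mathfrak t\,|\,\exp2\pi\xi=e\}$ has finite index in $\bigoplus\mathbb ZH_i$. Its elements $\xi=\sum n_iH_i$ with all $n_i\geq0$ form the subset $\lat'(\G)$, and for these we put $I(\xi)=\{i\,|\,n_i>0\}$. Each $\xi\in\lat(\G)$ gives a holomorphic homomorphism $\gamma_\xi:\C^*\to\G^\C$ with $\gamma_\xi(e^{\sqrt{-1}\,t})=\exp t\xi$. If $\g_j^\xi\subseteq\g^\C$ is the $\sqrt{-1}\,j$-eigenspace of $\mathrm{ad}\,\xi$, then
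\begin{equation}\label{grade}
\gamma_\xi X\gamma_\xi^{-1}=\lambda^jX\qquad(X\in\g^\xi_j).
\end{equation}
For $\xi\in\lat'(\G)$ set $\n_\xi=\bigoplus_{j>0}\g_j^\xi$, so that $\n_\xi\subseteq\bo\subseteq\g_0^\xi\oplus\n_\xi$. We have $\n_\xi\subseteq\n_{\xi'}$ if $I(\xi)\subseteq I(\xi')$, and $\n_\xi=\n$ if $I(\xi)=\{1,\ldots,k\}$.

Let $\Lambda_\alg\G^\C$ be the group of Laurent polynomial maps $\C^*\to\G^\C$, and $\Lambda^+_\alg\G^\C$ the subgroup of polynomial maps. The conditions $\gamma(\mathrm S^1)\subseteq\G$ and $\gamma(1)=e$ define the subgroup $\Omega_\alg\G$. The Iwasawa factorization \cite[Chapter 8]{PS} states that
\begin{equation}\label{iwa}
\Lambda_\alg\G^\C=\Omega_\alg\G\cdot\Lambda^+_\alg\G^\C.
\end{equation}
For $\xi\in\lat(\G)$, the corresponding \emph{Bruhat piece} is
$$U_\xi(\G)=\Omega_\alg\G\cap\big(\Lambda^+_\alg\G^\C\,\gamma_\xi\,\Lambda^+_\alg\G^\C\big).$$

We shall work near $\lambda=0$. Call a matrix function of $\lambda$ \emph{regular} if it extends holomorphically to a neighbourhood of $0$. Regular $\G^\C$-valued functions form a group, because $\G^\C$ is closed in the space of all matrices.

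\begin{lem}\label{germ}
\begin{enumerate}
\item[a)] A regular loop $\delta\in\Lambda_\alg\G^\C$ with $\delta(\mathrm S^1)\subseteq\G$ is constant.
\item[b)] Let $a$ be a regular $\G^\C$-valued function and $\xi\in\lat(\G)$. There is exactly one $\delta\in\Omega_\alg\G$ for which $\delta^{-1}a\gamma_\xi$ is regular, and it belongs to $U_\xi(\G)$.
\end{enumerate}
\end{lem}

\begin{proof}
a) On $\mathrm S^1$, neither $\delta$ nor $\delta^*=\delta^{-1}$ contains negative powers of $\lambda$.

b) Uniqueness follows from a). The nilpotent matrices in $\g^\C$ span an ideal containing all root spaces, so they include a basis $X_1,\ldots,X_m$ of $\g^\C$. By the inverse function theorem,
$$a(\lambda)=a(0)\exp(t_1(\lambda)X_1)\cdots\exp(t_m(\lambda)X_m)$$
with each $t_i$ holomorphic near $0$. Truncating the Taylor series of the $t_i$ gives $\tilde a\in\Lambda^+_\alg\G^\C$ which agrees with $a$ to any desired order. We may therefore assume that $\gamma_\xi^{-1}\tilde a^{-1}a\gamma_\xi$ is regular. Take for $\delta$ the first factor of $\tilde a\gamma_\xi$ in \eqref{iwa}.
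\end{proof}

\section{Harmonic maps into a Lie group}

\subsection{Extended solutions}

Let $M$ be a connected Riemann surface. A smooth map $\Phi:M\to\Omega_\alg\G$ is an \emph{extended solution} if
\begin{equation}\label{ext}
\Phi^{-1}d\Phi=\tfrac12(1-\lambda^{-1})\,\alpha'+\tfrac12(1-\lambda)\,\alpha'',
\end{equation}
where $\alpha'$ and $\alpha''$ are forms on $M$ of types $(1,0)$ and $(0,1)$. The associated harmonic map is $\Phi_{-1}=\Phi(\cdot,-1)$. As usual, the powers of $\lambda$ in $\Phi$ are bounded uniformly on $M$. (This is automatic by Baire's theorem, since the Fourier coefficients of $\Phi$ are real analytic.)

The following lemma allows us to work on any small disc.

\begin{lem}\label{cont}
If an extended solution $\Phi:M\to\Omega_\alg\G$ maps a nonempty open set into $U_\xi(\G)$, then $\Phi(M\setminus D)\subseteq U_\xi(\G)$ for some discrete $D\subset M$.
\end{lem}

\begin{proof}
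Let $H^n_+\subset L^2(\mathrm S^1,\C^n)$ consist of the functions without negative powers of $\lambda$. For large $r$, we can regard $W=\Phi H^n_+$ as a smooth map into a Grassmannian of the finite-dimensional space $\lambda^{-r}H^n_+/\lambda^rH^n_+$. It is holomorphic, because \eqref{ext} gives $W_{\bar z}\subseteq W$.

The group $\Lambda^+_\alg\G^\C$ acts on this Grassmannian through the algebraic group of jets $\mathrm J=\G^\C(\C[\lambda]/\lambda^{2r})$, onto which it maps by the truncation argument above. So $\Phi(z)\in U_\xi(\G)$ means that $W(z)$ lies in the $\mathrm J$-orbit of $\gamma_\xi H^n_+$. Like any orbit of an algebraic group \cite[\S1.8]{Bo}, this has the form $Z\setminus Z'$ with $Z$ and $Z'$ Zariski closed. By the identity theorem, $W^{-1}(Z)=M$ and $W^{-1}(Z')$ is discrete.
\end{proof}

\subsection{Triangular frames}

Let $V\subseteq M$ be a coordinate disc. A function or form on $V$ which depends on $\lambda$ is \emph{regular} if it extends smoothly to $V\times\{|\lambda|<\epsilon\}$, holomorphically in $\lambda$, for some $\epsilon>0$. A \emph{frame} of $\Phi$ on $V$ is a map $F=\Phi b$, where $b$ is regular and $\G^\C$-valued. By \eqref{ext},
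\begin{equation}\label{res}
F^{-1}dF=b^{-1}(\Phi^{-1}d\Phi)\,b+b^{-1}db=\lambda^{-1}R+(\text{regular})
\end{equation}
for a $1$-form $R$ on $V$, which we call the \emph{residue} of $F$. We say that $F$ is \emph{triangular} if it takes values in a coset $x\B$, with $x\in\G^\C$ constant. Until Section \ref{sgiven} one may take $x=e$.

\begin{lem}\label{tri}
Let $\Phi:M\to\Omega_\alg\G$ be an extended solution and $x\in\G^\C$. Every nonempty open subset of $M$ contains a disc on which $\Phi$ has a frame with values in $x\B$ and residue in $\n$.
\end{lem}

\begin{proof}
We use the standard description of the flag manifold \cite[Lecture 23]{FH}. It is a closed orbit $\G^\C\cdot o$ in the projective space of a representation of $\G^\C$, where $o=[v]$ has stabilizer $\B$. The group $\G$ acts transitively on it, $\G\cap\B=\T$, and $u\mapsto u\cdot o$ maps $\mathrm N^-$ biholomorphically onto a neighbourhood of $o$.

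On the given open set, expand $\Phi^{-1}x\cdot v=\sum_{j\geq m}\lambda^jv_j(z)$ with $v_m\not\equiv0$. Choose a disc $V$ on which $v_m$ has no zeros. Then
$$f=\Phi^{-1}x\cdot o=[v_m+\lambda v_{m+1}+\cdots]$$
extends to $\lambda=0$ as a map into the flag manifold. After shrinking $V$, we can write $f(z,0)=h(z)\cdot o$ with $h:V\to\G$ smooth, and then $h^{-1}f=u\cdot o$ with $u$ regular and $\mathrm N^-$-valued. The frame
\begin{equation}\label{frame}
F=\Phi hu
\end{equation}
satisfies $F\cdot o=x\cdot o$, so it takes values in $x\B$.

On a smaller disc, each diagonal entry of $x^{-1}F$ has the form $\lambda^lq$, with $q$ regular and nowhere zero. The corresponding diagonal entry of $F^{-1}dF$ is $dq/q$, which is regular. Hence the residue lies in $\n$.
\end{proof}

\subsection{Normalization of extended solutions}

\begin{prop}\label{key}
Let $\Phi:M\to\Omega_\alg\G$ be an extended solution and $\xi\in\lat'(\G)$. Suppose that $\Phi$ has a triangular frame $F=\Phi b$, on some disc $V$, with residue in $\n_\xi$. Then there are $\gamma\in\Omega_\alg\G$ and a discrete $D\subset M$ such that $\gamma\Phi(M\setminus D)\subseteq U_\xi(\G)$.
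\end{prop}

\begin{proof}
Since $F^{-1}dF$ takes values in $\bo$, equations \eqref{grade} and \eqref{res} show that $\omega=\gamma_\xi(F^{-1}dF)\gamma_\xi^{-1}$ is regular. Let $z_0$ be the center of $V$, and put
\begin{equation}\label{g}
g=F(z_0)\gamma_\xi^{-1},\qquad a=g^{-1}F\gamma_\xi^{-1}.
\end{equation}
Then $da=a\omega$ and $a(z_0)=e$. Along the radii of $V$ this is a linear ordinary differential equation whose coefficients are holomorphic in $|\lambda|<\epsilon$. Thus $a$ is regular.

By Lemma \ref{germ}, $b(z_0)\gamma_{-\xi}=\delta c$ with $\delta\in\Omega_\alg\G$ and $c$ regular. Set $\gamma=(\Phi(z_0)\delta)^{-1}$. Then $\gamma g=c$, and so
$$\gamma\Phi\,b=\gamma g\,a\gamma_\xi=(ca)\gamma_\xi .$$
Lemma \ref{germ} now gives $\gamma\Phi(z)\in U_\xi(\G)$ for every $z\in V$. Apply Lemma \ref{cont} to the extended solution $\gamma\Phi$.
\end{proof}

\begin{defn}[\cite{CP}]
For $\xi=\sum n_iH_i$ and $\xi'=\sum n_i'H_i$ in $\lat'(\G)$, write $\xi\preceq\xi'$ if $n_i'\leq n_i$ for all $i$. Write $\xi\preceq_\I\xi'$ if, in addition, $\xi-\xi'\in2\lat(\G)$. The \emph{$I$-canonical} elements are the $\preceq$-maximal elements of $\{\xi\in\lat'(\G)\,|\,I(\xi)=I\}$. The \emph{symmetric canonical} elements are the $\preceq_\I$-maximal elements of $\lat'(\G)$.
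\end{defn}

We can now prove the classification theorem. Its first assertion is \cite[Theorem 4.9]{CP}.

\begin{thm}\label{main}
For every extended solution $\Phi:M\to\Omega_\alg\G$ one can find $I\subseteq\{1,\ldots,k\}$, an $I$-canonical element $\xi$, a loop $\gamma\in\Omega_\alg\G$ and a discrete $D\subset M$ with
$$\gamma\Phi(M\setminus D)\subseteq U_\xi(\G).$$
In fact, such $\gamma$ and $D$ exist for every $\xi\in\lat'(\G)$ with $I(\xi)=\{1,\ldots,k\}$.
\end{thm}

\begin{proof}
If $I(\xi)=\{1,\ldots,k\}$, then $\n_\xi=\n$, and Proposition \ref{key} applies to the frame of Lemma \ref{tri}. Such elements $\xi=\sum n_iH_i$ exist, and one with least $\sum n_i$ is $\{1,\ldots,k\}$-canonical.
\end{proof}

\subsection{Harmonic maps into inner symmetric spaces}

Let $\Omega^\I_\alg\G$ be the set of loops in $\Omega_\alg\G$ with $\gamma(-\lambda)=\gamma(\lambda)\gamma(-1)$, and put $U^\I_\xi(\G)=U_\xi(\G)\cap\Omega^\I_\alg\G$. If $\Phi$ takes values in $\Omega^\I_\alg\G$, then $\Phi_{-1}^2=e$. The solutions of $s^2=e$ in $\T$ are the finitely many elements $\gamma_\xi(-1)$. Here we may take $\xi\in\lat'(\G)$, by adding a suitable element of $2\lat(\G)$. The conjugacy class $N_\xi$ of $\gamma_\xi(-1)$ in $\G$ is an inner symmetric space, and by connectedness $\Phi_{-1}$ maps $M$ into one of these classes.

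Call $\gamma\in\Omega_\alg\G$ \emph{even} if $\gamma(-\lambda)=\gamma(\lambda)$. An even loop belongs to $\Omega^\I_\alg\G$. Left multiplication by it preserves $\Omega^\I_\alg\G$ and does not change $\Phi_{-1}$.

\begin{lem}\label{twist}
Let $\Phi:M\to\Omega^\I_\alg\G$ be an extended solution. The frame \eqref{frame} satisfies $F(z,-\lambda)=F(z,\lambda)s$ for a constant $s\in\T$, which is conjugate in $\G$ to $\Phi_{-1}(z)$. If $\xi\in\lat'(\G)$ and $\gamma_\xi(-1)=s$, then the residue of $F$ lies in $\n_\xi$, and the loop $\gamma$ constructed in Proposition \ref{key} is even.
\end{lem}

\begin{proof}
In the proof of Lemma \ref{tri} we now have $f(z,-\lambda)=\Phi_{-1}(z)f(z,\lambda)$. Setting $\lambda=0$ shows that $s=h^{-1}\Phi_{-1}h$ fixes $o$. So $s$ takes values in $\T$, and it is constant because $s^2=e$. The same identity gives $u(z,-\lambda)=s\,u(z,\lambda)s$, as both sides lie in $\mathrm N^-$ and move $o$ to the same point. Hence
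$$F(z,-\lambda)=\Phi\,\Phi_{-1}h\,sus=\Phi hus=F(z,\lambda)s.$$

It follows from \eqref{res} that $sRs=-R$. Thus $R$ lies in $\bo\cap\bigoplus_{j\text{ odd}}\g_j^\xi\subseteq\n_\xi$. Finally, $g(-\lambda)=g(\lambda)$ in \eqref{g}, so $\gamma(-\lambda)\gamma(\lambda)^{-1}=c(-\lambda)c(\lambda)^{-1}$. This loop is regular and equals $e$ at $\lambda=0$. By Lemma \ref{germ} it is identically $e$.
\end{proof}

\begin{thm}\label{sym}
For every extended solution $\Phi:M\to\Omega^\I_\alg\G$ there are a symmetric canonical element $\xi$, an even loop $\gamma$ and a discrete $D\subset M$ such that $\gamma\Phi(M\setminus D)\subseteq U^\I_\xi(\G)$ and $\Phi_{-1}(M)\subseteq N_\xi$.
\end{thm}

\begin{proof}
Among the elements $\xi=\sum n_iH_i$ of $\lat'(\G)$ with $\gamma_\xi(-1)=s$, one with least $\sum n_i$ is symmetric canonical. Apply Lemma \ref{twist} and Proposition \ref{key}.
\end{proof}

\subsection{Normalization from a given piece}\label{sgiven}

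The preceding results do not depend on this subsection. When $\Phi$ is known to lie in a given piece, a suitable choice of $x$ in Lemma \ref{tri} relates the new piece to the old one.

\begin{thm}\label{given}
Let $\xi,\xi'\in\lat'(\G)$, and let $\Phi:M\to\Omega_\alg\G$ be an extended solution with $\Phi(M\setminus D)\subseteq U_\xi(\G)$, where $D$ is discrete. Suppose that either
\begin{enumerate}
\item[a)] $I(\xi)\subseteq I(\xi')$, or
\item[b)] $\Phi$ takes values in $\Omega^\I_\alg\G$ and $\xi-\xi'\in2\lat(\G)$.
\end{enumerate}
Then there are $\gamma\in\Omega_\alg\G$, which is even in case b), and a discrete $D'\subset M$ such that $\gamma\Phi(M\setminus D')\subseteq U_{\xi'}(\G)$. If $\xi\preceq\xi'$, one can take $D'=D$.
\end{thm}

\begin{proof}
The map from $\mathrm J$ onto the orbit in Lemma \ref{cont} is open. So there is $x\in\G^\C$ such that, for each $z$ in some nonempty open set, $\Phi(z)\in x\,a_z\gamma_\xi\Lambda^+_\alg\G^\C$ with $a_z$ regular and $a_z(0)$ close to $e$. No continuity in $z$ is needed. Write $a_z=\exp X_z\exp Y_z$, with $X_z$ and $Y_z$ regular and with values in $\n_\xi$ and $\bigoplus_{j\leq0}\g^\xi_j$ respectively. By \eqref{grade}, $\gamma_\xi^{-1}Y_z\gamma_\xi$ is regular. Hence the frame \eqref{frame}, constructed for this $x$ and this open set, satisfies
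\begin{equation}\label{adapt}
x^{-1}F(z)=\exp(X_z)\,\gamma_\xi\,\beta_z
\end{equation}
with $\beta_z$ regular. The other factors take values in $\B$, so $\beta_z$ does too.

Let $\pi:\B\to\B$ be the homomorphism which takes the block diagonal part with respect to the eigenspaces of $\xi$ in $\C^n$. Its differential has kernel $\n_\xi$. Put $L=\gamma_\xi^{-1}\pi(x^{-1}F)$. By \eqref{adapt}, $L(z)=\pi(\beta_z)$ has no pole for any $z$, so $L$ is regular by Cauchy's formula. The block diagonal part of $F^{-1}dF$ is $L^{-1}dL$. Therefore the residue of $F$ lies in $\n_\xi$, and Proposition \ref{key}, applied to $\xi'$, settles case a). In case b), Lemma \ref{twist} gives $L(z,-\lambda)\gamma_\xi(-1)=L(z,\lambda)s$. At $\lambda=0$ this reads $s=\gamma_\xi(-1)=\gamma_{\xi'}(-1)$, so Lemma \ref{twist} and Proposition \ref{key} apply to $\xi'$.

Now assume $\xi\preceq\xi'$, that is, $\eta=\xi-\xi'\in\lat'(\G)$. By construction,
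$$\gamma F(z_0)\gamma_{\xi'}^{-1}=\gamma\,x\exp(X_{z_0})\,\gamma_\eta\,\big(\gamma_{\xi'}\beta_{z_0}\gamma_{\xi'}^{-1}\big)$$
is regular. So is the last factor, because $\beta_{z_0}$ takes values in $\B$. Thus $\gamma^{-1}\in U_\eta(\G)$ by Lemma \ref{germ}.

Let $z\notin D$. By the Bruhat decomposition $\Omega_\alg\G=\bigcup_{\zeta\in\lat'(\G)}U_\zeta(\G)$ \cite[Chapter 8]{PS}, the loop $\gamma\Phi(z)$ lies in some $U_\zeta(\G)$ with $\zeta\in\lat'(\G)$. In an irreducible representation with lowest weight $\sqrt{-1}\,\ell$, the lowest power of $\lambda$ in any loop of $U_\zeta(\G)$ is $\lambda^{\ell(\zeta)}$. Since $\gamma\Phi(z)$ is a limit of loops in $U_{\xi'}(\G)$, we have $\ell(\zeta)\geq\ell(\xi')$. Since $\Phi(z)=\gamma^{-1}\cdot\gamma\Phi(z)$, we have $\ell(\xi)\geq\ell(\eta)+\ell(\zeta)$. Hence $\ell(\zeta)=\ell(\xi')$. These forms $\ell$ span $\mathfrak t^*$, so $\zeta=\xi'$.
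\end{proof}

\begin{rem}
For $\xi\preceq\xi'$, cases a) and b) are Theorems 4.6 and 4.7 of \cite{CP}. Only finitely many $\xi'$ satisfy $\xi\preceq\xi'$, so in either case we can choose a maximal one. In case a) this gives Theorem \ref{main} with $I=I(\xi)$, the subset used in \cite{CP}. In case b) it gives a symmetric canonical $\xi'$ with $N_{\xi'}=N_\xi$ and $\gamma\Phi(M\setminus D)\subseteq U^\I_{\xi'}(\G)$, which is \cite[Theorem 4.10]{CP}.
\end{rem}

\section{Extended solutions in $\Omega\SU(n)$}

For $\SU(n)$, with the usual simple roots, the diagonal entries of $-\sqrt{-1}\,H_i$ are congruent to $-i/n$ modulo $\mathbb Z$. So an integral combination $\sum n_iH_i$ lies in $\lat(\SU(n))$ exactly when $n$ divides $\sum i\,n_i$. The canonical elements are listed in \cite{CP} for $n\leq5$. Since the first assertion of Theorem \ref{given} does not require $\xi\preceq\xi'$, a complete list is not needed in order to reach all extended solutions. Put $H_0=0$ and $\xi_I=\sum_{i\in I}H_i$.

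\begin{prop}\label{sun}
Let $\Phi:M\to\Omega_\alg\SU(n)$ be an extended solution which lies in $U_\xi(\SU(n))$ off a discrete set, where $\xi=\sum n_iH_i\in\lat'(\SU(n))$.
\begin{enumerate}
\item[a)] Let $I=I(\xi)$, and define $0\leq j<n$ by $j\equiv-\sum_{i\in I}i\pmod n$. Then $\xi'=\xi_I+H_j$ is $I(\xi')$-canonical, and a constant loop moves $\Phi$ into $U_{\xi'}(\SU(n))$ off a discrete set.
\item[b)] Suppose that $\Phi$ takes values in $\Omega^\I_\alg\SU(n)$. Let $I=\{i\,|\,n_i\text{ is odd}\}$, and define $0\leq j<n$ by $j\equiv\sum i\lfloor n_i/2\rfloor\pmod n$. Then $\xi'=\xi_I+2H_j$ is symmetric canonical, and an even loop moves $\Phi$ into $U^\I_{\xi'}(\SU(n))$ off a discrete set.
\end{enumerate}
In each case at most $2^{n-1}$ elements $\xi'$ occur.
\end{prop}

\begin{proof}
The choice of $j$ ensures that $\xi'$ lies in the lattice and satisfies the corresponding hypothesis of Theorem \ref{given}. In both cases, the only element that could contradict the maximality of $\xi'$ is $\xi_I$, and only if $j\neq0$. But then $\xi_I\notin\lat(\SU(n))$ in case a), and $\xi'-\xi_I=2H_j\notin2\lat(\SU(n))$ in case b). Finally, $\xi'$ depends only on $I(\xi)$ in case a), and only on the class of $\xi$ modulo $2\lat(\SU(n))$ in case b).
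\end{proof}

For example, the nonzero canonical elements of $\SU(3)$ are $H_1+H_2$, $3H_1$ and $3H_2$. Proposition \ref{sun} moves the extended solutions of the last two classes into the first. For $\SU(4)$, it moves the class of $3H_1+H_2+H_3$ into that of $H_1+2H_2+H_3$.

\end{document}
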